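\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{Remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Finite order realization of the exceptional variation]{A realization to every finite order of the variation of Hodge structure of Calabi-Yau type over the exceptional tube domain}
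\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross attached to the tube domain of type $E_7$ a real variation of Hodge structure with Hodge numbers $(1,27,27,1)$, for which no geometric realization is known. For every $k$ we construct a $27$-parameter deformation of a Fermat hypersurface whose middle cohomology contains a Tate twist of this variation as a direct summand to order $k$. The summand is part of a rational one with cyclotomic multiplication. Abelian varieties cannot achieve this even for $k=1$.
\end{abstract}

\maketitle

\section*{Introduction}

Every irreducible Hermitian symmetric domain carries a canonical real variation of Hodge structure (VHS) of Calabi-Yau (CY) type. These were constructed by Gross \cite{Gro} for tube domains and by Sheng and Zuo \cite{SZ} in general, and Friedman and Laza \cite{FL} showed that they generate all Hermitian VHS of CY type. Gross asked whether they occur in the cohomology of families of algebraic varieties. Over many classical domains the answer is supplied by abelian varieties. For example, Zhang \cite{Zha} uses abelian varieties of generalized Weil type to treat the tube domains of type $A$, allowing real multiplication.

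The hardest case is the $27$-dimensional domain $\calD=(E_7,\alpha_7)$, whose canonical variation $\calV$ has weight $3$ and Hodge numbers $(1,27,27,1)$. By Satake \cite{Sat} and Deligne \cite{Del79}, it cannot be built from abelian varieties. Motivic local systems with exceptional monodromy have been constructed on curves (see for example \cite{Yun}), but no family realizing $\calV$ over a $27$-dimensional base is known. In the other direction, proposed realizations of canonical variations have been ruled out by infinitesimal invariants \cite{GSSZ}, and such invariants characterize the canonical variations over tube domains \cite{Rob}. This raises the question of whether the local structure of $\calV$ already prevents it from being a summand of a geometric variation.

We show that no finite jet of $\calV$ does so. Regard $\calD$ as a bounded domain in $\bC^{27}$ by the Harish-Chandra embedding, and let $T_k$ be the $k$-th infinitesimal neighborhood of the origin. We write $\varphi$ for Euler's function.

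\begin{mainthm}
Let $k\geq 1$. There are integers $d$ and $n=2c+3$, and a smooth family $\pi:\calX\to U$ of hypersurfaces of degree $d$ in $\bP^{n+1}$ over a Zariski open neighborhood $U$ of $0\in\bC^{27}$, whose central fiber is the Fermat hypersurface, with the following properties.
\begin{itemize}
\item[(a)] The restriction of the $\bQ$-VHS $R^n\pi_*\bQ$ to $T_k$ has a direct summand $\calM$ of rank $56\,\varphi(d)$ on which the cyclotomic field $\bQ(\zeta_d)$ acts.
\item[(b)] The $\bR$-VHS $\calM\otimes_\bQ\bR$ is the direct sum of two copies of $\calV(-c)|_{T_k}$ and a constant variation.
\end{itemize}
\end{mainthm}

The family is explicit. The theorem implies a realization to every finite order for the canonical variations over $(E_6,\alpha_1)$ and $(D_6,\alpha_6)$, and for all variations attached to representations of the adjoint group of any Hermitian symmetric domain (Corollary \ref{others}). By contrast, the obstruction to using abelian varieties is visible to first order (Proposition \ref{abelian}).

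\begin{Remark}
The theorem does not solve Gross's problem, and it falls short in three ways. The family depends on $k$, so one cannot pass to a limit. The variation appears with a large Tate twist and not in degree $3$. Finally, only one real place of the maximal real subfield of $\bQ(\zeta_d)$ contributes copies of $\calV$, so $\calM$ is not a sum of $\bQ$-forms of $\calV$. What the theorem does give is that no condition on a finite jet, valid for all real direct summands of geometric variations and insensitive to Tate twists, can exclude $\calV$ if it is derived from the splitting of that jet alone.
\end{Remark}

Section \ref{Pre} fixes a description of $\calV$ and recalls the cohomology of Fermat hypersurfaces. In Section \ref{Bool} we realize the Higgs field of $\calV$, together with its adjoint, by multiplication operators in an algebra of square-free monomials. In Section \ref{Hyp} we replace each generator of that algebra by a long product of homogeneous coordinates and prove the Main Theorem. The exponents are chosen so that every unwanted term in the Taylor series of a period lies very deep in the Hodge filtration, where it has no effect to order $k$.

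Two ingredients have clear precedents. Taylor series of periods at the Fermat point are used systematically by Movasati \cite{Mov} to study infinitesimal Hodge loci. The relation between the signs of the $E_6$ cubic and an extraspecial $2$-group, which underlies Lemma \ref{signs}, is known; see \cite{Lur} and \cite{LSVP}.

\section{Preliminaries}\label{Pre}

Let $t=(t_a)$ be coordinates on $\bC^{27}$, let $\fm$ be the ideal they generate, and put $\calO_k=\bC[t]/\fm^{k+1}$, so that $T_k=\operatorname{Spec}\calO_k$. Given a VHS over $\bQ$ or $\bR$ near the origin, we trivialize its local system and call the fiber $H$. The \emph{restriction to $T_k$} is the space $H$ together with the Hodge filtration of $H_\bC\otimes\calO_k$. Morphisms are linear maps of the spaces $H$ that respect these filtrations. The restriction is \emph{constant} if the filtration is induced by one on $H_\bC$.

We first write down $\calV$. Let $\Lambda$ be the set of $27$ variables $x_{ij}$ ($1\leq i<j\leq 6$), $y_i$ and $z_i$ ($1\leq i\leq 6$), and put $x_{ji}=-x_{ij}$. Cartan's form of the $E_6$-invariant cubic is
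\begin{equation}\label{cubic}
\Pf(x)+\sum_{i\neq j}y_i\,x_{ij}\,z_j=\sum_{\{a,b,c\}}\epsilon(a,b,c)\,abc .
\end{equation}
It has $45$ terms, with $\epsilon=\pm1$. We call the sets $\{a,b,c\}$ that occur \emph{triples}, and say that two distinct elements of $\Lambda$ \emph{meet} if they lie in a triple. This is the configuration of the lines and tritangent planes of a cubic surface. Each element meets $10$ others, two elements that meet lie in a unique triple, and an element outside a triple meets exactly one of its members.

Let $V$ be the $56$-dimensional real representation of $E_{7(-25)}$, with the Hodge structure given by $0\in\calD$. Let $\sigma$ be complex conjugation on $V_\bC$, and let $*$ denote the adjoint for the Hodge metric. We write $\mathfrak p^-$ for the part of $\mathfrak e_7$ of type $(-1,1)$.

\begin{lemma}\label{basis}
There is a basis $(X_a)_{a\in\Lambda}$ of $\mathfrak p^-$ and an orthonormal basis $v_0,\,(v_a),\,(w_a),\,w_0$ of $V_\bC$, of Hodge types $(3,0),(2,1),(1,2),(0,3)$ respectively, such that
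\[
X_av_0=v_a,\qquad X_av_b=\epsilon(a,b,c)\,w_c\ \text{ for each triple }\{a,b,c\},\qquad X_aw_a=w_0,
\]
and $X_a$ kills the remaining basis vectors. With $X(t)=\sum t_aX_a$, the Hodge filtration of $\calV$ at $t\in\calD$ is $\exp(X(t))F^\bullet V_\bC$, and
\begin{equation}\label{conj}
\sigma X(t)=X(t)^*\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The formula for the filtration is the definition of $\calV$ in Harish-Chandra coordinates. Equation \eqref{conj} says that the noncompact part of the real Lie algebra acts by Hermitian operators.

Choose a compact maximal torus fixing $0$, and root vectors $X_a\in\mathfrak p^-$ such that $X_a$ and $X_a^*$ generate a standard $\mathfrak{sl}_2$-triple. Since $V_\bC$ is minuscule, $X_a$ takes a unit weight vector to zero or to a unit weight vector. Choose unit vectors $v_0$ and $w_0$ of types $(3,0)$ and $(0,3)$, and define $v_a$ and $w_a$ by the first and last formulas. Write $X(t)^3v_0=6\,C(t)\,w_0$. Then $C$ is the $E_6$-invariant cubic in a weight basis, and its nonzero coefficients have modulus $1$. So, after relabeling, it becomes \eqref{cubic} when the $X_a$ are multiplied by suitable scalars $r_a$. The product of the $|r_a|$ over any triple is $1$, so the scalars $r_a/|r_a|$ work as well. The middle formula follows by applying $X_c$.
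\end{proof}

Next let $F_0=x_1^d+\dots+x_N^d$, with $n=N-2$ odd, and let $Y\subset\bP^{N-1}$ be its zero locus. By the residue isomorphism we identify $H=H^n(Y,\bQ)$ with $H^{N-1}(\bP^{N-1}\setminus Y,\bQ)$. We index the Hodge filtration by pole order, writing $\Phi_m=F^{n+1-m}$. Put $\zeta=e^{2\pi\ii/d}$, and let $\Omega$ be the contraction of $dx_1\wedge\dots\wedge dx_N$ with the Euler field.

A vector $b\in\bZ_{>0}^N$ has \emph{level} $m$ if $\sum b_j=dm$. For such $b$ let $[x^b]\in H_\bC$ be the class of
\[
(m-1)!\,\frac{x^{b}\,\Omega}{x_1\cdots x_N\,F_0^m},
\]
and extend $[\ ]$ linearly. We call $b$ \emph{reduced} if all $b_j<d$. The following facts are classical; see \cite{Gri} and Section 7 of \cite{Del82}.

\begin{lemma}\label{fermat}\leavevmode
\begin{itemize}
\item[(1)] The classes $[x^b]$ with $b$ reduced form a basis of $H_\bC$. They are eigenvectors for $\mu_d^N$ with distinct characters, and $[x^b]$ has Hodge type $(n+1-m,m-1)$, where $m$ is the level of $b$.
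\item[(2)] For arbitrary $b$, the class $[x^b]$ vanishes if $d$ divides some $b_j$. Otherwise it is a multiple of $[x^{b'}]$, where $b'$ is the reduction of $b$ modulo $d$.
\item[(3)] For reduced $b$ put
\[
p(b)=\prod_j(1-\zeta^{b_j})\,\Gamma(b_j/d),\qquad f_b=[x^b]/p(b).
\]
Then $f_b\in H\otimes\bQ(\zeta)$, and the automorphism $\zeta\mapsto\zeta^u$ takes $f_b$ to $f_{ub}$. Here and below, $ub$ is reduced modulo $d$.
\item[(4)] Let $G(t)$ be a form of degree $d$ depending linearly on $t$, and consider the family $F_0-G(t)=0$. For $b$ of level $m$,
\[
\sum_{j=0}^k\frac1{j!}\,[G(t)^jx^b]\ \in\ \Phi_m\subset H_\bC\otimes\calO_k .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is Griffiths's description of the Hodge filtration by the Jacobian ring; the eigenlines have pure type because $\mu_d^N$ preserves the Hodge decomposition. Part (2) follows by comparing characters.

For (3), let $\Delta=\{x\in\bR_{\geq0}^N: F_0(x)=1\}$ and let $\rho_j$ multiply $x_j$ by $\zeta$. The chain $\prod_j(1-\rho_j)\Delta$ is Pham's cycle. By Dirichlet's integral, the period of $[x^b]$ on its image in $\bP^{N-1}\setminus Y$ is $d^{1-N}p(b)$. So all the $f_b$ have the same nonzero rational period on one rational cycle. The eigenlines are defined over $\bQ(\zeta)$, and the claim follows.

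For (4), expand $(F_0-G(t))^{-m}$ in powers of $G(t)$. This computes the periods on any fixed compact cycle of $\bP^{N-1}\setminus Y$, and a form with a pole of order $m$ has class in $\Phi_m$.
\end{proof}

The next lemma is what allows us to discard terms.

\begin{lemma}\label{deep}
In the situation of Lemma \ref{fermat}(4), let $b$ be reduced of level at most $m-k$. Then the constant vector $[x^b]$ lies in $\Phi_m\subset H_\bC\otimes\calO_k$.
\end{lemma}

\begin{proof}
We prove by induction on $j=0,\dots,k$ that $\fm^{k-j}[x^b]\subset\Phi_m$ for all reduced $b$ of level at most $m-j$. By Lemma \ref{fermat}(4), the class $[x^b]$ is congruent modulo $\Phi_m$ to a sum of terms in $\fm^i[x^{b'}]$, where $i\geq1$ and $b'$ is reduced of level at most $m-j+i$. After multiplication by $\fm^{k-j}$, such a term vanishes if $i>j$, and lies in $\Phi_m$ by induction if $i\leq j$.
\end{proof}

\section{A square-free model for the exceptional variation}\label{Bool}

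For a finite set $I$ let $B_I=\bC[\xi_i: i\in I]/(\xi_i^2)$. We give it the Hermitian product for which the monomials $\xi_S=\prod_{i\in S}\xi_i$ are orthonormal, and we identify $g\in B_I$ with the operator of multiplication by $g$. Note that $B_{I\sqcup I'}=B_I\otimes B_{I'}$. The goal of this section is the following statement.

\begin{proposition}\label{model}
Let $|I|=108$. There are elements $g_a\in B_I$ $(a\in\Lambda)$, homogeneous of degree $34$, an isometric embedding $\iota:V_\bC\to B_I$ and a constant $\kappa>0$ such that
\[
g_a\,\iota=\kappa\,\iota X_a,\qquad g_a^*\,\iota=\kappa\,\iota X_a^* .
\]
The space $\iota(V^{3-p,p})$ lies in degree $3+34p$ and is spanned by vectors with coefficients in $\bQ(\ii)$.
\end{proposition}

We obtain the model as a tensor product. One factor decides which matrix entries of $X_a$ are nonzero, a second supplies their signs, and the others make their absolute values equal.

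\begin{definition}
An \emph{$a$-arrow} $\beta\to\beta'$ is a pair of basis vectors from Lemma \ref{basis} with $X_a\beta=\epsilon\beta'$, where $\epsilon=\pm1$. Suppose that we are given homogeneous elements $g_a\in B_I$ of a common degree, and a homogeneous unit vector $s(\beta)\in B_I$ for each basis vector $\beta$, each proportional to a vector with coefficients in $\bQ(\ii)$. We call this a \emph{system with weights} $(c_0,c_1,c_2)$ if
\[
g_a\,s(\beta)=c_p\,s(\beta'),\qquad g_a^*\,s(\beta')=c_p\,s(\beta)
\]
for every $a$-arrow $\beta\to\beta'$ with $\beta\in V^{3-p,p}$. We call it a \emph{signed system} if the same equations hold with $\epsilon c_p$ in place of $c_p$.
\end{definition}

\begin{lemma}\label{incidence}
There is a system on $54$ variables with $\deg g_a=18$, $s(v_0)=1$ and weights $(2^8,2^8,2^8)$, in which the $s(\beta)$ are orthonormal. In addition, $g_as(\beta)=0$ if no $a$-arrow starts at $\beta$, and $g_a^*s(\beta)=0$ if no $a$-arrow ends at $\beta$.
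\end{lemma}

\begin{proof}
Take two variables $\xi_\ell,\xi'_\ell$ for each $\ell\in\Lambda$, and put
\[
\eta_\ell^{(0)}=1,\qquad \eta_\ell^{(1)}=\xi_\ell+\xi_\ell',\qquad \eta_\ell^{(2)}=\xi_\ell\xi_\ell' .
\]
These three elements span the symmetric part of the algebra on $\xi_\ell,\xi_\ell'$, which is stable under them and their adjoints. On the corresponding unit vectors, $\eta_\ell^{(1)}$ acts as $\sqrt2$ times the shift by one, and $\eta_\ell^{(2)}$ as the shift by two. For $\mu\in\{0,1,2\}^\Lambda$ let $e_\mu$ be the unit vector in the direction of $\prod_\ell\eta_\ell^{(\mu(\ell))}$, and put $e_\mu=0$ for all other $\mu\in\bZ^\Lambda$.

Define $\mu_a(\ell)$ to be $2$ if $\ell=a$, to be $0$ if $\ell$ meets $a$, and to be $1$ for the other $16$ elements. Put $g_a=\prod_\ell\eta_\ell^{(\mu_a(\ell))}$. Then, for $\mu\in\{0,1,2\}^\Lambda$,
\[
g_ae_\mu=2^8e_{\mu+\mu_a},\qquad g_a^*e_\mu=2^8e_{\mu-\mu_a}.
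\]
Write $\mathbf 2$ for the constant function $2$, and set
\[
s(v_0)=e_0,\quad s(v_a)=e_{\mu_a},\quad s(w_a)=e_{\mathbf2-\mu_a},\quad s(w_0)=e_{\mathbf2}.
\]
The assertions now follow from three observations. For a triple, $\mu_a+\mu_b+\mu_c=\mathbf 2$, because an element outside it meets exactly one member. If $a=b$, or if $a$ and $b$ do not meet, then $\mu_a(a)+\mu_b(a)>2$. Finally, $\mu_a\leq\mu_b$ only if $a=b$.
\end{proof}

\begin{lemma}\label{signs}
There is a signed system on $24$ variables with $\deg g_a=8$, $s(v_0)=1$ and weights $(\sqrt{24},2,\sqrt{24})$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_7$ be pairwise anticommuting Hermitian involutions of size $8$ with entries in $\bZ[\ii]$ and $\gamma_1\cdots\gamma_7=\ii$. Tensor products of Pauli matrices provide these. Put
\[
P_{y_i}=\gamma_i,\qquad P_{z_j}=\ii\,\gamma_j\gamma_7,\qquad P_{x_{ij}}=\ii\,\gamma_i\gamma_j\gamma_7 .
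\]
These are Hermitian involutions, and the three belonging to a triple commute. The last formula is antisymmetric in $i$ and $j$. We have $P_{y_i}P_{z_j}=P_{x_{ij}}$ for $i\neq j$, and $P_{x_{12}}P_{x_{34}}P_{x_{56}}=1$; permuting the six indices multiplies the latter product by the sign of the permutation. Comparing with \eqref{cubic}, we get
\begin{equation}\label{pauli}
P_aP_b=P_bP_a=\epsilon(a,b,c)\,P_c\qquad\text{for every triple }\{a,b,c\}.
\end{equation}

Take variables $\xi_{j,r}$ with $j\in\bZ/3$ and $1\leq r\leq8$. Put $\tau_j=\prod_r\xi_{j,r}$ and $\tau=\tau_0\tau_1\tau_2$, and let $\hat\xi_{j,r}$ be $\tau_j$ with the factor $\xi_{j,r}$ omitted. Thus $\xi_{j,r}\hat\xi_{j,r'}=\delta_{rr'}\tau_j$ and $\hat\xi_{j,r}\hat\xi_{j,r'}=0$. For a matrix $P$ of size $8$ define
\[
\langle P\rangle_1=\sum_{j,r,r'}P_{rr'}\,\hat\xi_{j,r}\,\xi_{j+1,r'},\qquad
\langle P\rangle_2=\sum_{j,r,r'}P_{rr'}\,\hat\xi_{j,r}\,\tau_{j+1}\,\xi_{j+2,r'} .
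\]
Both have squared norm $3\tr(P^*P)$. Multiplying out gives
\[
\langle P\rangle_1\langle P'\rangle_1=\langle PP'+P'P\rangle_2,\qquad
\langle P\rangle_1\langle P'\rangle_2=3\tr(PP')\,\tau .
\]
The adjoint of a monomial divides by that monomial when possible, and gives zero otherwise. Hence
\[
\langle P\rangle_1^*\,\tau=\langle P^*\rangle_2,\qquad
\langle P\rangle_1^*\langle P'\rangle_2=\langle P^*P'+P'P^*\rangle_1,\qquad
\langle P\rangle_1^*\langle P'\rangle_1=3\tr(P^*P').
\]
By these formulas and \eqref{pauli}, we may take $g_a=\langle P_a\rangle_1$ and
\[
s(v_0)=1,\quad s(v_a)=\langle P_a\rangle_1/\sqrt{24},\quad s(w_a)=\langle P_a\rangle_2/\sqrt{24},\quad s(w_0)=\tau .\qedhere
\]
\end{proof}

\begin{lemma}\label{scalars}
There is a system on $3$ variables with weights $(\sqrt3,2,\sqrt3)$ and $\deg s(v_0)=0$, and one on $5$ variables with weights $(\sqrt8,3,\sqrt8)$ and $\deg s(v_0)=1$. In both, $\deg g_a=1$.
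\end{lemma}

\begin{proof}
On $r$ variables let every $g_a$ be $g=\xi_1+\dots+\xi_r$, and let $s_j$ be the $j$-th elementary symmetric polynomial divided by its norm. Then $gs_j=\sqrt{(j+1)(r-j)}\,s_{j+1}$, and $g^*s_{j+1}$ is the same multiple of $s_j$. For $\beta\in V^{3-p,p}$, take $s(\beta)=s_p$ if $r=3$, and $s(\beta)=s_{p+1}$ if $r=5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Form the tensor product of the systems of Lemmas \ref{incidence} and \ref{signs}, five copies of the first system of Lemma \ref{scalars}, and three copies of the second. This is a signed system on $54+24+15+15=108$ variables, with $\deg g_a=18+8+5+3=34$ and $\deg s(v_0)=3$. Its three weights are equal, because
\[
\sqrt{24}\cdot(\sqrt3)^5\cdot(\sqrt8)^3=1728=2\cdot2^5\cdot3^3 .
\]
Put $\iota(\beta)=s(\beta)$ and $\kappa=2^8\cdot1728$. The first tensor factor makes the $s(\beta)$ orthonormal. It also makes $g_as(\beta)$ and $g_a^*s(\beta)$ vanish whenever $X_a\beta$ and $X_a^*\beta$ do.
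\end{proof}

\section{Constructions of families of hypersurfaces}\label{Hyp}

We now fix $k\geq1$ and construct the family. Since $\prod_p(1-1/p)=0$, there is a multiple $d$ of $68$ with $136\,k\,\varphi(d)\leq d$.

\begin{lemma}\label{list}
There is a list $A=(\alpha_1,\dots,\alpha_{d/34})$ of integers between $1$ and $d-2$ with the following properties.
\begin{itemize}
\item[(1)] Up to order, $A$ is invariant under $\alpha\mapsto d-1-\alpha$.
\item[(2)] Every unit modulo $d$ other than $-1$ occurs at least $2k$ times among the $\alpha_r$.
\item[(3)] Every unit modulo $d$ other than $1$ occurs at least $2k$ times among the $\alpha_r+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For each unit $u\neq-1$ take $2k$ copies of the pair $u,\ d-1-u$. This uses fewer than $d/34$ entries. Since $d/34$ is even, we can fill the rest with pairs $1,\ d-2$. Property (3) follows from (1) and (2).
\end{proof}

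Let $I$, $g_a$, $\iota$ and $\kappa$ be as in Proposition \ref{model}. We use homogeneous coordinates $x_0$ and $x_{i,r}$, where $i\in I$ and $1\leq r\leq d/34$. With $m_0=27d/17-1$, their number is $N=2m_0+3$. So $n=2c+3$ with $c=m_0-1$. We call the coordinates $x_{i,r}$ with fixed $i$ the \emph{$i$-th block}, and write $\Xi_i$ for their product.

Write $g_a$ as a combination of square-free monomials, and let $G_a$ be the result of substituting $\Xi_i$ for $\xi_i$. It is a form of degree $d$. Put
\[
p_\delta=\prod_r(1-\zeta^{\alpha_r+\delta})\,\Gamma\Big(\frac{\alpha_r+\delta}{d}\Big)\quad(\delta=0,1),\qquad
\rho=(p_1/p_0)^{34},
\]
\[
g(t)=\frac1{\kappa\rho}\sum_a t_ag_a,\qquad G(t)=\frac1{\kappa\rho}\sum_a t_aG_a .
\]

\begin{definition}\label{family}
The family $\pi:\calX\to U$ is given by $F_0-G(t)=0$, over the open set $U\subset\bC^{27}$ where this hypersurface is smooth.
\end{definition}

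For $S\subset I$ let $\delta_i=1$ if $i\in S$ and $\delta_i=0$ otherwise. Define an exponent vector $b(S)$ by giving $x_0$ the exponent $d/2$ and $x_{i,r}$ the exponent $\alpha_r+\delta_i$. From now on we consider only subsets with $|S|=3+34p$ for an integer $p$. By Lemma \ref{list}(1) we have $\sum_r\alpha_r=d(d-1)/68$. It follows that $b(S)$ is reduced, and that
\begin{equation}\label{levels}
b(S)\ \text{has level}\ m_0+p,\qquad -b(S)\ \text{has level}\ m_0+3-p .
\end{equation}
For any unit $u$, the level of $ub(S)$ depends only on $u$ and $|S|$.

The vectors $ub(S)$ are distinct for distinct pairs $(u,S)$. Indeed, $A$ contains two consecutive integers, by Lemma \ref{list}(2) and (3) applied to a unit other than $\pm1$. Taking the difference of the corresponding exponents in one block recovers $u$, and then $S$ is determined.

For a combination $v=\sum v_S\xi_S$ of such monomials, we put
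\[
E_u(v)=\sum_S v_S\,[x^{ub(S)}],\qquad f_u(v)=\sum_S v_S\,f_{ub(S)} .
\]
Let $g^{\mathsf T}$ denote the transpose of the operator $g$ in the basis $(\xi_S)$. The key step is the following.

\begin{proposition}\label{lift}
Let $v\in B_I$ be homogeneous of degree $3+34p$, let $u$ be a unit modulo $d$, and let $m$ be the level of $ub(S)$ for $|S|=3+34p$. Then $\Phi_m\subset H_\bC\otimes\calO_k$ contains
\[
\begin{cases}
f_1\big(\exp(\rho\,g(t))\,v\big)&\text{if }u=1,\\
f_{-1}\big(\exp(\rho\,g(t)^{\mathsf T})\,v\big)&\text{if }u=-1,\\
f_u(v)&\text{if }u\neq\pm1 .
\end{cases}
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{fermat}(4) to $b=ub(S)$. Consider a monomial $\Xi=\prod_i\Xi_i^{j_i}$ occurring in $G(t)^j$, where $j\leq k$. Say that it \emph{overflows} if at least $2k$ of the exponents of $\Xi\,x^{ub(S)}$ are $d$ or more. In that case Lemma \ref{fermat}(2) shows that $[\Xi\,x^{ub(S)}]$ is zero, or a multiple of a basis vector of level at most $m+j-2k\leq m-k$. By Lemma \ref{deep} it lies in $\Phi_m$. So the series stays in $\Phi_m$ when all overflowing terms are deleted. We determine the terms that remain.

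Let $u=1$. The list $A$ contains $d-2$ at least $2k$ times, so $\Xi$ overflows if $\delta_i+j_i\geq2$ for some $i$. Otherwise $\Xi=\prod_{i\in S'}\Xi_i$ with $S'$ disjoint from $S$, and $\Xi\,x^{b(S)}=x^{b(S\cup S')}$. This is the multiplication rule in $B_I$. The remaining terms therefore add up to $E_1(\exp(g(t))\xi_S)$.

Let $u=-1$. The exponents of $x^{-b(S)}$ in the $i$-th block are $d-\alpha_r-\delta_i$. The list $A$ contains $1$ at least $2k$ times, so $\Xi$ overflows if $j_i>\delta_i$ for some $i$. Otherwise $\Xi=\prod_{i\in S'}\Xi_i$ with $S'\subset S$, and $\Xi\,x^{-b(S)}=x^{-b(S\setminus S')}$. This is the transposed rule, and the remaining terms add up to $E_{-1}(\exp(g(t)^{\mathsf T})\xi_S)$.

Let $u\neq\pm1$. By Lemma \ref{list}(2) and (3), the unit $-u^{-1}$ occurs at least $2k$ times among the $\alpha_r+\delta_i$, for either value of $\delta_i$. So every block of $x^{ub(S)}$ has at least $2k$ exponents equal to $d-1$. Every $\Xi\neq1$ overflows, and only $E_u(\xi_S)$ remains.

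It remains to pass from $E_u$ to $f_u$. The number $p(ub(S))$ depends only on $u$ and $|S|$, which settles the case $u\neq\pm1$. Adding $34$ elements to $S$ multiplies $p(b(S))$ by $\rho$. By Lemma \ref{list}(1), changing the sign of $b(S)$ exchanges the contributions $p_0$ and $p_1$ of a block. Hence removing $34$ elements from $S$ multiplies $p(-b(S))$ by $\rho$ too. This accounts for the factor $\rho$ in the first two cases.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $M_1=f_1(\iota V_\bC)$. Since $4$ divides $d$, Proposition \ref{model} and Lemma \ref{fermat}(3) show that $M_1$ is defined over $\bQ(\zeta)$. Let $M_u$ be its conjugate under $\zeta\mapsto\zeta^u$. It is spanned by vectors $f_u(v)$ with $v$ homogeneous, and these have pure Hodge type. The sum of the $M_u$ is direct and Galois stable. So it is the complexification of a rational Hodge substructure $M\subset H$ of dimension $56\,\varphi(d)$. Letting $\zeta$ act on $M_u$ by $\zeta^u$ defines an action of $\bQ(\zeta)$ on $M$.

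We identify $M_1$ and $M_{-1}=\overline{M_1}$ with $V_\bC$ by the linear maps
\[
\psi_1(v)=f_1(\iota v),\qquad \psi_{-1}(v)=\overline{\psi_1(\sigma v)}=f_{-1}\big(\overline{\iota\sigma v}\big).
\]
By \eqref{levels}, both take $V^{3-p,p}$ to vectors of Hodge type $(c+3-p,c+p)$. For $t\in\bC^{27}$, Proposition \ref{model} and \eqref{conj} give
\[
\rho\,g(t)\,\iota v=\iota X(t)v,\qquad
\rho\,g(t)^{\mathsf T}\,\overline{\iota\sigma v}=\overline{(\rho\,g(t))^*\,\iota\sigma v}=\overline{\iota X(t)^*\sigma v}=\overline{\iota\sigma X(t)v}.
\]

Define a filtration $\Phi^M_\bullet$ of $M_\bC\otimes\calO_k$ one summand at a time. On $M_{\pm1}$ take the image under $\psi_{\pm1}$ of the Hodge filtration of $\calV(-c)|_{T_k}$. On the other $M_u$ take the constant filtration. The $\Phi_m^M$ are direct summands as $\calO_k$-modules, and they reduce modulo $\fm$ to the Hodge filtration of $M$. By Proposition \ref{lift}, Lemma \ref{basis} and the last display,
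\[
\Phi^M_m\subset\Phi_m\qquad\text{for all }m .
\]

Let $Q$ be the cup product on $H$. It is flat, it satisfies $Q(\Phi_m,\Phi_{n+1-m})=0$, and it is nondegenerate on the Hodge substructure $M$. The annihilator of $\Phi^M_{n+1-m}$ in $M_\bC\otimes\calO_k$ is a direct summand that contains $\Phi^M_m$ and has the same rank, so it equals $\Phi_m^M$. Now let $w\in\Phi_m$. Its orthogonal projection to $M_\bC\otimes\calO_k$ pairs to zero with $\Phi^M_{n+1-m}$, and hence lies in $\Phi_m^M$.

Thus the rational projector onto $M$ preserves the Hodge filtration over $T_k$, and its image is $\calM=(M,\Phi^M_\bullet)$. The action of $\bQ(\zeta)$ preserves $\Phi^M_\bullet$. This proves (a).

Over $\bR$, the space $M$ is the sum of the real forms of the spaces $M_u\oplus M_{-u}$. Those with $u\neq\pm1$ carry constant filtrations. Under $(\psi_1,\psi_{-1})$, complex conjugation on $M_1\oplus M_{-1}$ becomes $(v,v')\mapsto(\sigma v',\sigma v)$. Therefore
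\[
(v,v')\longmapsto\psi_1(v+\ii\,v')+\psi_{-1}(v-\ii\,v')
\]
is defined over $\bR$, and is an isomorphism from $\calV(-c)^{\oplus2}|_{T_k}$ onto the remaining summand. This proves (b).
\end{proof}

Let us say that an $\bR$-VHS on a Hermitian symmetric domain is \emph{realized to every finite order} if, on each infinitesimal neighborhood of each point, some Tate twist of it is a direct summand of the cohomology of a smooth projective family. Here we allow disconnected fibers.

\begin{corollary}\label{others}
The following are realized to every finite order.
\begin{itemize}
\item[(1)] The canonical $\bR$-VHS of CY type of weight $3$ over $(E_7,\alpha_7)$, $(E_6,\alpha_1)$ and $(D_6,\alpha_6)$.
\item[(2)] The $\bR$-VHS attached to any real representation of the adjoint group of any Hermitian symmetric domain.
\end{itemize}
\end{corollary}

\begin{proof}
By homogeneity it is enough to work at one point. The domains $(E_6,\alpha_1)$ and $(D_6,\alpha_6)$ are totally geodesic subdomains of $\calD$. The representation $V_\bC$ restricts to their groups as $27\oplus\overline{27}\oplus1\oplus1$ and $32\oplus12\oplus12$. The real summands $27\oplus\overline{27}$ and $32$ contain $V^{3,0}$. They are the canonical variations, with Hodge numbers $(1,26,26,1)$ and $(1,15,15,1)$. This gives (1).

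The property in question passes to direct summands and tensor products. It also passes to direct sums in a fixed weight: multiply by powers of $\bP^1$ to match the Tate twists, and take disjoint unions. The adjoint representation is faithful and self-dual, so for (2) it suffices to treat the adjoint variation of an irreducible domain. For a classical domain this is a summand of $\operatorname{End}(H^1)$ for a family of abelian varieties \cite{Sat,Del79}. For the two exceptional domains it is a summand of $\operatorname{End}(\calV)$ or of its restriction.
\end{proof}

For comparison, we record that the argument of Satake and Deligne needs only the first jet.

\begin{proposition}\label{abelian}
Let $\mathcal W$ be a polarized $\bR$-VHS of weight one near $0\in\bC^{27}$. Then no Tate twist of $\calV|_{T_1}$ is a direct summand of a tensor power of $\mathcal W|_{T_1}$.
\end{proposition}

\begin{proof}
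Suppose that one is. Let $W$ be the fiber of $\mathcal W$ at $0$, let $h$ be its Hodge grading operator, and let $\theta_a\in\operatorname{End}(W_\bC)$ be the components of the Higgs field. The $\theta_a$ and their conjugates $\bar\theta_a=\theta_a^*$ generate a Lie algebra $\mathfrak l$. It is normalized by $h$, and it is reductive because it is stable under adjoints.

The summand $V_\bC$ is stable under $\mathfrak l$, and the generators act on it as $X_a$ and $X_a^*$. These generate $\mathfrak e_7$, so $\mathfrak l$ has an ideal $\mathfrak s\cong\mathfrak e_7$. We can write $h=h'+h''$, where $h'\in\mathfrak s$ is the coweight dual to $\alpha_7$ and $h''$ commutes with $\mathfrak s$. Choose an eigenspace of $h''$ in $W_\bC$ on which $\mathfrak s$ acts nontrivially. Every representation of $\mathfrak e_7$ is self-dual, and $\alpha_7$ has coefficient at least $1$ in every fundamental weight. So two eigenvalues of $h$ on this eigenspace differ by at least $2$. This is impossible, since $W$ has type $\{(1,0),(0,1)\}$.
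\end{proof}

\begin{remark}
The isomorphism in Part (b) can be chosen to respect polarizations. The restriction of $Q$ to $V\otimes\bR^2$ is real, and by the first bilinear relation on $T_1$ it is invariant under the $X_a$. So it is $E_7$-invariant. It is then the product of the polarization of $V$ with a symmetric form on $\bR^2$, which is definite by the second bilinear relation.
\end{remark}

\begin{remark}
The projector onto $M$ is a Hodge class on $Y\times Y$, and Part (a) says that its scheme-theoretic Hodge locus contains $T_k$. The proof gives no control beyond a finite order. An overflowing term gains a depth in the Hodge filtration that is governed by the multiplicities in Lemma \ref{list}, and each further derivative can use up one step of this depth. Raising the multiplicities forces $d/\varphi(d)$ to grow, which is why our family changes with $k$.
\end{remark}

\end{document}
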